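\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Locating the divergence of glass-like equilibration times:\\
exact bounds on effective temperatures and delays in quenched 3D martensites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of vector-spin models for four 3D structural transitions have suggested that an effective temperature vanishes, and the conversion time has a Vogel-Fulcher divergence, at a temperature $T_d$ below the thermodynamic transition $T_0$. We treat these models analytically, with finite elastic moduli. We prove that as delays grow, the effective temperature of any well-sampled range of energy changes tends to the bath temperature. We prove an upper bound on the conversion time that is uniform in system size and has no singularity at $T_d$. The divergence lies at $T_0$. For large energy scales, the logarithm of the nucleation time grows as $(T_0-T)^{-\psi}$, with $\psi=9/2$ for the cubic-tetragonal transition, $\psi=3$ for two orthorhombic transitions, and $\psi\ge5/2$ for the cubic-trigonal transition. The Vogel-Fulcher value would be $\psi=1$.
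\end{abstract}

\maketitle

Relaxation times of supercooled liquids are routinely fitted to a Vogel-Fulcher-Tammann (VFT) form, whose logarithm has a simple pole at a nonzero temperature. The data stop short of the pole, and its existence has not been established \cite{Glass}. For finite-range interactions, a diverging time is known to require a diverging static length \cite{MS}. Structural-domain models have both long delays and explicit Hamiltonians, so one can hope to decide by calculation whether a fitted pole is real.

One route to a pole is suggested by the Partial Equilibration Scenario (PES) of Ritort and coworkers \cite{PES}. An ageing system equilibrates within an energy shell, and descends to lower shells by rare releases of heat. The distribution $P_0(x)$ of energy changes $x=\delta E$ defines an effective temperature through $P_0(x)/P_0(-x)=e^{x/T_{eff}}$. If $T_{eff}$ vanished, the releases would stop.

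Martensites provide a test. Below a first-order transition at $T_0$, austenite converts to symmetry-related strain variants, often after an incubation delay. Following work in 2D \cite{TwoD}, Shankaraiah, Murthy and Shenoy \cite{SMS} did Monte Carlo (MC) quenches of four 3D transitions. They extrapolated to $T_{eff}\sim T_d-T$ and a conversion time $\sim e^{1/(T_d-T)}$, where $T_d<T_0$ marks the pinch-off of a Fourier-space bottleneck. It has been argued from experiment that no such transition is strictly athermal \cite{Perez}. However, short-range reasoning cannot exclude an arrest. Elastic interactions fall off as $1/r^3$, are not absolutely summable, and can make the critical nucleus macroscopic \cite{Nishino}.

In this Letter we replace both extrapolations by proofs. (A) An exact inequality relates $P_0$ to the delay. It shows when $\ln t\sim1/T_{eff}$ holds, and that $T_{eff}$ eventually tends to the bath temperature $T$. (B) The conversion time has an upper bound, independent of system size and initial state, that is regular at $T_d$. (C) The nucleation time diverges at $T_0$, with exponents that we determine for three transitions and bound for the fourth.

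The use of entropy production goes back to Holley \cite{Holley}. Liu {\it et al.} \cite{Liu} used it to obtain approximate detailed balance and local equilibrium in slowly mixing chains. Result (C) uses the static cubic-tetragonal nucleus energy of Kn\"upfer, Kohn and Otto \cite{KKO}, and adapts estimates of R\"uland and Tribuzio \cite{RT}. Our additions are the inequality for the pooled histogram, a local replacement estimate that controls the elastic interaction in {\it every} configuration, and the passage from continuum energies to lattice times.

We take the discretized-strain Hamiltonian \cite{SMS,SLS} on a periodic lattice of $N=L^3$ sites. The spin $S(\vec r)$ is zero for austenite, or is one of $N_V$ traceless strain tensors of unit norm. It thus has $q=N_V+1$ values. Up to normalization, the variants are:\\
Tetragonal-orthorhombic (TO): $\pm{\rm diag}(1,-1,0)$.\\
Cubic-tetragonal (CT): permutations of ${\rm diag}(1,1,-2)$.\\
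Cubic-orthorhombic (CO): permutations of ${\rm diag}(1,-1,0)$.\\
Cubic-trigonal: zero diagonal, with three shears $\pm1$ of positive product.

Distinct spin values are at least unit distance apart. The convex hull $\mathcal K$ of the variants contains zero, and is respectively a segment, triangle, hexagon or tetrahedron. It has $\nu=1,3,3,6$ edge directions $d_j$. Each is a twinning direction, $d_j={\rm sym}(\vec a_j\otimes\vec n_j)$, with $\vec n_j$ of type $[110]$ in the first three cases and $[100]$ in the last.

The Hamiltonian is $H/T=Dh$, with
\begin{equation}
h=-\gamma V+\xi_0^2G+Q,\qquad Q=\frac1N\sum_{\vec k}\hat S^\dagger U(\vec k)\hat S .
\end{equation}
Here $V=\sum S^2=Nn_m$ counts martensite sites, $G=\sum_{\rm bonds}|\Delta S|^2$ is the Ginzburg sum, and $\hat S=\sum_{\vec r}Se^{-i\vec k\cdot\vec r}$. In the notation of Ref.~\onlinecite{SMS}, $D=E_0\bar\varepsilon^2/T$ and $\gamma=|g_L(T)|$, and we absorb $A_1/2$ into $U$. Thus $D$ is proportional to the energy scale $E_0$, and $\gamma\sim T_0-T$ near the transition. The temperature $T_d$ is where $\gamma$ equals the largest diagonal value of the kernel, so it does not depend on $E_0$.

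The Compatibility kernel $U\ge0$ is periodic in $\vec k$, with $U(0)=0$. Let $\Pi$ project onto the plane normal to $\vec k$. The incompatible part of a strain $e$ is $\Pi e\Pi$, which defines a continuum kernel $e^\dagger U_{el}e=|\Pi e\Pi|^2$. For (B) and (C) we assume that, for $\vec k\neq0$ in the Brillouin zone,
\begin{equation}
U+k^2\asymp U_{el}+k^2,\qquad \|\nabla U\|\le C/|\vec k| .
\label{kernel}
\end{equation}
Here $\asymp$ means bounded both ways up to constant factors. These conditions hold for a harmonic lattice with any finite positive moduli \cite{NoteKernel}. They give $U$ a finite maximum, as the definition of $T_d$ requires. Throughout, $c,C>0$ denote constants that depend only on the transition, $\xi_0$, the kernel, and an upper limit for $\gamma$.

The MC procedure is as follows.\\
0. Draw $S_0$ from any initial distribution.\\
1. Pick a random site and a random new spin value. Record the energy change $x$.\\
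2. Accept the flip with probability $\min(1,e^{-x/T})$.\\
3. Repeat, and stop after $M$ attempts, by any rule that uses only the past. The mean duration in sweeps is $t=\langle M\rangle/N$.\\
4. Pool the records of many runs into the normalized distribution $P_0(x)$.

If we stop when $n_m$ first reaches $1/2$, then $t$ is the conversion time $t_m$. The inverse mean rate used in Ref.~\onlinecite{SMS} cannot exceed the mean time, so our upper bounds also apply to it.

We first bound the dissipation of a run. Let $\pi$ be the Gibbs distribution. A pair $S,S'$ differing by one flip has equilibrium flux $w=\min[\pi(S),\pi(S')]/(NN_V)$, and $\sum_{\rm pairs}w\le1/2$. Let $\mu(S)$ be the mean number of attempts made from $S$, so $\sum\mu=Nt$, and put $f=1+\mu/\pi$. The mean number of flips $S\to S'$ is then $w(f-1)$. Adding the increments of any function $\Phi$ along a run gives
\begin{equation}
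\langle\Phi(S_0)-\Phi(S_M)\rangle=\sum_{\rm pairs}w(f-f')(\Phi-\Phi').
\label{sum}
\end{equation}
Choose $\Phi=\ln f$. We have $1\le f\le(1+Nt)/\pi$, and the partition function is at most $q^Ne^{D\gamma N}$. Hence
\begin{equation}
J\equiv\sum_{\rm pairs}w(f-f')\ln(f/f')\le N\sigma ,
\label{budget}
\end{equation}
where
\[
\sigma=D\gamma+\ln q+[D\langle h(S_0)\rangle+\ln(1+Nt)]/N .
\]
Every term of $J$ is nonnegative, and $1<\sigma\le CD+\ln q+\ln(1+t)$.

Result (A) is that, for any kernel $U\geq 0$, size, seeding and stopping rule,
\begin{equation}
\sum_{x>0}\Big[\sqrt{P_0(-x)}-e^{-x/2T}\sqrt{P_0(x)}\Big]^2\le\frac{\sigma}{t}.
\label{A}
\end{equation}
To prove it, note that $0<\sqrt f-\sqrt{f-1}\le1$ and $4(\sqrt f-\sqrt{f'})^2\le(f-f')\ln(f/f')$. Therefore
\[
\sum_{\rm pairs}w\big(\sqrt{f-1}-\sqrt{f'-1}\big)^2\le\tfrac12J+1\le N\sigma .
\]
Now group the pairs by their energy difference $x$. The downhill flips of a group total $NtP_0(-x)$, and its uphill flips total $NtP_0(x)e^{-x/T}$. The Cauchy-Schwarz inequality within each group gives Eq.~(\ref{A}). The same proof covers histogram bins, with $e^{-x/T}$ replaced by its $P_0$-weighted mean in the bin. We write formulas for narrow bins.

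Define $T_{eff}(x)$ by the PES ratio. Its small-$x$ limit is the slope definition of Ref.~\onlinecite{SMS}. With $y^2=\sigma e^{x/T}/[tP_0(x)]$, Eq.~(\ref{A}) says that $|e^{x/2T-x/2T_{eff}}-1|\le y$. Every bin is therefore in one of two regimes:
\begin{equation}
\begin{aligned}
y\le\tfrac12:&\quad |1/T_{eff}(x)-1/T|\le3y/x ,\\
y>\tfrac12:&\quad tP_0(-x)\le9\sigma .
\end{aligned}
\label{regimes}
\end{equation}
These are quantitative counterparts of the stimulated and spontaneous processes of PES \cite{PES}.

In the second regime the number of releases per site, $tP_0(-x)$, is bounded, while uphill attempts keep accumulating. If that number and the weight $P_0(x)$ stay away from zero, then $x/T_{eff}=\ln t+O(1+\ln\sigma)$. A law $t\sim e^{x/T_{eff}}$ thus follows from counting, whatever causes the delay.

At longer delays, a bin of fixed weight enters the first regime, and $T_{eff}\to T$. An effective temperature below $T/2$, say, can persist only in bins of weight $O(\sigma/t)$. There is also a sum rule, from $\Phi=H$ in Eq.~(\ref{sum}):
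\[
\sum_{x>0}x\,[P_0(-x)-e^{-x/T}P_0(x)]=\frac{\langle H(S_0)-H(S_M)\rangle}{Nt}.
\]
If a single $T_{eff}$ describes all $x$, then runs that release heat on average have $1/T_{eff}<1/T$.

Result (B) concerns the delay itself. Put $z=\ln(1+N_Ve^{-D\xi_0^2})$. If $D\ge1$ and $D\gamma\ge4z$, then for {\it every} size $L$ and initial state,
\begin{equation}
\ln t_m\le CD\,\gamma^{-9(\nu+1)} .
\label{B}
\end{equation}
At any $T<T_0$ the conditions hold for large $E_0$. They are also mild. The CT parameters of Ref.~\onlinecite{SMS} are $E_0=3$, $\xi_0=T_0=1$, $T_c=0.95$, and they give $D>4$, $\gamma>0.17$ and $4z<0.22$ for all $T\le0.99$.

The proof begins by showing that any configuration can be improved locally. Fix an integer $R\ge2$, lengths $\Lambda_j=R^{3(\nu-j)+1}$ for $j=0,\dots,\nu$, and $\ell=R^2\Lambda_0=R^{3\nu+3}$. Assume $L\ge2\ell$. For a cube $B$ of side $\ell$, let $G_B$ be the Ginzburg sum over its interior bonds. Let $h_B(S)$ be the lowest energy attainable by changing spins in $B$ only. An overbar denotes the average over the $N$ positions of $B$. We claim that for every $S$,
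\begin{equation}
\overline{h-h_B}\ge\xi_0^2\,\overline{G_B}+\ell^3\,[\gamma(1-n_m)-C/R].
\label{local}
\end{equation}
We prove this by smoothing the strain in $B$, and then rebuilding the smoothed strain from twins within twins. The second step is a randomized version of the usual laminate construction \cite{Lam}.

Let $m$ be the moving average of $S$ over cubes of side $\Lambda_0$. It takes values in $\mathcal K$, and $Q(m)\le Q(S)$. Put $m'=m-S$, let $\chi$ be the indicator of $B$, and define the probability weights $F(\vec p)=|\hat\chi(\vec p)|^2/(N\ell^3)$. Averaging over positions gives exactly
\[
\overline{Q(S+\chi m')}-Q(S)=\frac{\ell^3}{N}\,[Q(m)-Q(S)+X],
\]
\[
X=\frac1N\sum_{\vec k,\vec p}F(\vec p)\,\hat m'(\vec k)^\dagger[U(\vec k+\vec p)-U(\vec k)]\hat m'(\vec k).
\]
By Eq.~(\ref{kernel}), the kernel difference is at most $C\min(1,|\vec p|/|\vec k|)$. Also $|\hat m'|\le C\min(1,\Lambda_0|\vec k|)|\hat S|$. Thus $|X|\le CN\sum_{\vec p}F\min(1,\Lambda_0|\vec p|)$. The weight of $F$ with some $|p_\mu|\ge1/(R\Lambda_0)$ is at most $CR\Lambda_0/\ell=C/R$, by the Fourier estimate in Note \onlinecite{NoteFourier}. So smoothing raises $Q$ by at most $C\ell^3/R$ on average.

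Next start from $m_0=m$ in $B$, and for $j=1,\dots,\nu$ set $m_j=m_{j-1}+b_jd_j$, with $b_j$ chosen as follows. Cut $B$ into slabs on which $\lfloor\vec n_j\cdot\vec r/\Lambda_j\rfloor$ is constant. Give each slab an independent number $\zeta$, uniform in $(0,1)$. At each site, the chord of $\mathcal K$ through $m_{j-1}$ along $d_j$ has endpoints $m_{j-1}\pm\lambda_\pm d_j$, with $\lambda_\pm\ge0$. Take
\[
b_j=\begin{cases}\lambda_+,&\zeta(\lambda_++\lambda_-)<\lambda_-,\\-\lambda_-,&\text{otherwise},\end{cases}
\]
and $b_j=0$ outside $B$. Given the earlier steps, $b_j$ has zero mean, and is independent between slabs. We write ${\mathbb E}$ for the average over the numbers $\zeta$.

Each step keeps a point within its smallest face of $\mathcal K$, and leaves it on a face that does not contain the direction $d_j$. After $\nu$ steps that face contains no edge direction, and so is a vertex. Thus $m_\nu$ is a martensite variant at every site of $B$.

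The $\lambda_\pm$ are minima of finitely many affine functions of $m_{j-1}$, and so are Lipschitz. Two sites of one slab make different choices with probability equal to the difference of their ratios $\lambda_-/(\lambda_++\lambda_-)$. This probability times either chord length is at most $C|\Delta m_{j-1}|$. Hence ${\mathbb E}|\Delta b_j|\le C{\mathbb E}|\Delta m_{j-1}|$ within a slab. Only $C\ell^3/\Lambda_j$ bonds cross between slabs, and $|\Delta m_0|\le C/\Lambda_0$ on every bond. By induction,
\begin{equation}
{\mathbb E}\sum_{{\rm bonds\ in}\ B}|\Delta m_j|\le C\ell^3/\Lambda_j\le C\ell^3/R .
\label{walls}
\end{equation}

To estimate ${\mathbb E}Q(b_jd_j)$, divide the spectral weight ${\mathbb E}|\hat b_j|^2/N$, whose total is at most $C\ell^3$, into three parts.

(i) Take two independent shortest lattice vectors $\vec e$ normal to $\vec n_j$. A step $\vec e$ stays in its slab, so ${\mathbb E}\sum_{\vec r}|b_j(\vec r+\vec e)-b_j(\vec r)|\le C\ell^3/\Lambda_{j-1}$. Modes with either $\vec k\cdot\vec e$ farther than $1/(R^2\Lambda_j)$ from $2\pi\mathbb Z$ therefore have weight at most $C\ell^3/R$, again by Note \onlinecite{NoteFourier}.

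(ii) Modes with $|\vec k|\le1/(R\Lambda_j)$ survive, up to a constant factor, a moving average over cubes of side $R\Lambda_j$. Only a fraction $C/R$ of the site pairs in such a cube share a slab, and other pairs are uncorrelated. These modes therefore also have weight at most $C\ell^3/R$.

(iii) Any remaining mode has $|\vec k|>1$, or lies within an angle $C/R$ of $\pm\vec n_j$. Since $|\Pi d_j\Pi|\le C|\Pi\vec n_j|$, Eq.~(\ref{kernel}) gives $d_j^\dagger Ud_j\le C(R^{-2}+k^2)$ in both cases. The $k^2$ term contributes at most $C{\mathbb E}G(b_j)\le C\ell^3/R$, by Eq.~(\ref{walls}).

Altogether ${\mathbb E}Q(b_jd_j)\le C\ell^3/R$. The new configuration is $S'=S+\chi m'+\sum_jb_jd_j$. The zero conditional means remove all cross terms, so
\[
{\mathbb E}Q(S')=Q(S+\chi m')+\sum_j{\mathbb E}Q(b_jd_j).
\]
The move converts all austenite in $B$ and erases $G_B$. The new walls, including those on the surface of $B$, cost at most $C\ell^3/R$ on average. Since $h_B\le{\mathbb E}h(S')$, Eq.~(\ref{local}) follows.

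We now show that a long run cannot avoid these improvements. Consider the probability distribution $\tilde\pi=\pi f/(1+Nt)$, with averages $\langle\cdot\rangle_\sim$. Let $I_B$ be its relative entropy with respect to $\pi$ for the spins in $B$, conditioned on those outside. Let $s_B$ be its conditional entropy. The conditional partition function is at least $e^{-Dh_B}$, so
\[
I_B\ge D\langle h-h_B\rangle_\sim-s_B .
\]
The Gibbs variational inequality gives $s_B\le D\xi_0^2\langle G_B\rangle_\sim+\ln\sum e^{-D\xi_0^2G_B}$, where the sum is over the spins in $B$. Keeping only the bonds of a spanning tree bounds this sum by $qe^{z\ell^3}$. With Eq.~(\ref{local}), the Ginzburg terms cancel:
\begin{equation}
\overline{I_B}\ge\ell^3\,[D\gamma(1-\langle n_m\rangle_\sim)-z-CD/R]-\ln q .
\label{Ilow}
\end{equation}

For an opposite bound, fix the outside spins. However large their elastic fields are, they enter only through single-site terms. The remaining energy in $B$ is at most $C\ell^3$ in size. So the conditional Gibbs distribution is within factors $e^{\pm CD\ell^3}$ of a product distribution $\pi^\circ$. Write ${\rm Ent}f=\langle f\ln f\rangle-\langle f\rangle\ln\langle f\rangle$. For a product distribution, ${\rm Ent}f$ is at most the sum of its averaged single-site versions. By Jensen's inequality, each of these is at most the single-site covariance of $f$ and $\ln f$. Hence
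\[
{\rm Ent}_{\pi^\circ}f\le\sum_{{\rm pairs\ in}\ B}\min(\pi^\circ,\pi^{\circ\prime})(f-f')\ln(f/f').
\]
Now ${\rm Ent}f=\min_{u>0}\langle f\ln(f/u)-f+u\rangle$ has a nonnegative integrand. We may therefore replace $\pi^\circ$ by the conditional Gibbs distribution on both sides, at the cost of a factor $e^{CD\ell^3}$, as in the Holley-Stroock argument \cite{HS}. Averaging over the outside spins gives $(1+Nt)I_B\le NN_Ve^{CD\ell^3}J_B$, where $J_B$ is the part of $J$ from flips in $B$. Eq.~(\ref{budget}) gives $\overline{J_B}\le\ell^3\sigma$. Comparing with Eq.~(\ref{Ilow}),
\begin{equation}
D\gamma(1-\langle n_m\rangle_\sim)\le z+\frac{CD}{R}+\frac{\ln q}{\ell^3}+N_Ve^{CD\ell^3}\frac{\sigma}{t}.
\label{master}
\end{equation}

Take $t=t_m$, which we may assume is at least one. All attempts are made from states with $n_m<1/2$, so $\langle n_m\rangle_\sim\le(1+Nt/2)/(1+Nt)\le9/16$. Choose $R=\lceil C'/\gamma\rceil$, with $C'$ large enough that the two middle terms total at most $D\gamma/8$. As $z\le D\gamma/4$, the last term must be at least $D\gamma/16$. With $\sigma\le CD\sqrt{t}$, this gives $\ln t_m\le CD\ell^3$, which is Eq.~(\ref{B}).

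For $L<2\ell$ we use the standard resistor bound \cite{BdH}. The mean number of attempts to reach a set $A$ obeys
\begin{equation}
\langle M\rangle\le[1-\pi(A)]\sum_{\rm path}1/w ,
\label{resistor}
\end{equation}
for any single-flip path from $S_0$ to $A$. A path of at most $N$ flips gives $\ln t_m\le CDN\le CD\ell^3$. This completes the proof of (B).

Twinning is essential here. Suppose the kernel were a constant $u$ for $\vec k\ne0$, violating Eq.~(\ref{kernel}). Then $h\ge V(u-\gamma-uV/N)$, and for $\gamma<u$ conversion would face a barrier proportional to $N$. In that case the pinch-off criterion does mark an arrest. For the four actual transitions, twinned regions put almost no weight on the disfavoured directions where the bottleneck closes.

Result (C) locates the divergence. Let $\psi=9/2$ for CT, $\psi=3$ for TO and CO, and $\psi=5/2$ for the trigonal case. Define the nucleation time $t_n$ as the mean time to reach $V_*=\lceil K\gamma^{-\psi-1}\rceil$ martensite sites, with $K$ a large constant. Suppose that $\gamma$ is small, $L\ge L_0(\gamma)$, $D\gamma\ge2\ln(qN)$, and there are at most $c\gamma^{-\psi}$ initial seeds. Then $t_m\ge t_n$, and
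\begin{equation}
cD\gamma^{-\psi}\le\ln t_n\le CD\gamma^{-\psi}.
\label{C}
\end{equation}
For the trigonal case we claim only the lower bound.

To prove this, consider a continuum field $\phi$ with the same $q$ values. Let $\mathcal E(\phi)$ be its total variation plus its elastic energy with kernel $U_{el}$. At martensite volume $V\ge1$, the CT theorem of Ref.~\onlinecite{KKO} states that $\inf\mathcal E\asymp V^a$ with $a=9/11$. Note \onlinecite{NoteStatic} shows that $a=3/4$ for TO and CO, and that the trigonal case has a lower bound with $a=5/7$. In every case $\psi=a/(1-a)$. Note \onlinecite{NoteLattice} shows that $\xi_0^2G+Q\asymp\mathcal E$ for lattice configurations of bounded $V$, once $L$ is large.

Thus $\xi_0^2G+Q\ge c_1V^a$ in the range of interest. Every run must pass through the volume $V_1=\lfloor(c_1/2\gamma)^{\psi+1}\rfloor\le V_*$, where $h\ge\gamma V_1$. The seed condition ensures $V(S_0)<V_1$ and $h(S_0)\le\gamma V_1/4$. By detailed balance, the chance of being in $S$ at any given attempt is at most $\pi(S)/\pi(S_0)$. There are at most $(qN)^{V_1}\le e^{D\gamma V_1/2}$ configurations of volume $V_1$. The chance of reaching one within $i$ attempts is therefore at most $ie^{-D\gamma V_1/4}$. So $Nt_n\ge\frac14e^{D\gamma V_1/4}$, which gives the lower bound.

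For the upper bound, take $\phi$ of volume $2V_*$ with $\mathcal E(\phi)\le CV_*^a$. Its contractions $\phi_\rho(\vec r)=\phi(\vec r/\rho)$, for $0\le\rho\le1$, start from austenite and vary continuously in $L^1$. Their surface and elastic energies scale as $\rho^2$ and $\rho^3$, so $\mathcal E(\phi_\rho)\le\mathcal E(\phi)$. Round $\phi_\rho$ to its most common value in each unit cell. By the Poincar\'e inequality on single cells and adjacent pairs, both the $L^1$ rounding error and the resulting $G$ are at most $C\mathcal E(\phi)$.

Choose finitely many $\rho$, with successive $\phi_\rho$ within unit $L^1$ distance. Successive rounded configurations then differ at no more than $CV_*^a$ sites, which we flip one at a time. Each intermediate state has $G\le CV_*^a$, and squared $L^2$ distance at most $CV_*^a$ from some $\phi_\rho$. The kernel is bounded, so $\xi_0^2G+Q\le CV_*^a$ along the whole path. For small $\gamma$ the path reaches $V_*$. For large $K$ it does so with $h<0$, so $V_*$ is a supercritical size.

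Precede this path by the removal of the seeds, stop it at $V_*$, and erase its loops. Both its length and the number of states with $V<V_*$ are at most $(qN)^{V_*}$, and those states have $h\ge-\gamma V_*$. Eq.~(\ref{resistor}) gives
\[
t_n\le N_V(qN)^{2V_*}e^{D\gamma V_*+CDV_*^a}\le e^{CD\gamma^{-\psi}},
\]
which completes the proof of (C).

Results (A) and (C) can be combined. The bounded spectrum implies that $x/T$ has mean square at most $CD^2$ in every configuration, so most attempts have $|x|/T\le CD$. For small $\gamma$, the delay far exceeds $e^{CD}$. In runs held until conversion, every bin of fixed weight in this range is then in the first regime of Eq.~(\ref{regimes}). Where the delay does diverge, $T_{eff}$ tends to $T$.

These results have limits. Eq.~(\ref{B}) excludes a singularity, but its exponent is large. It does not exclude a steep rise, a good VFT fit over $10^4$ sweeps, or an arrest at strictly infinite $E_0$. Eq.~(\ref{C}) needs large $E_0$ and few seeds. We have bracketed the exponent of $t_m$ without determining it, and the exact trigonal exponent of $t_n$ is also left open.

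Simulations could test Eq.~(\ref{regimes}) by recording the number of releases per site in each bin, as the holding time grows. A fitted $T_d$ could be tested for drift. For example, if $\ln t\propto(T_0-T)^{-\psi}$, a linear extrapolation of $1/\ln t$ from temperature $T$ vanishes at $T+(T_0-T)/\psi$. For $\psi>1$ this apparent VFT temperature lies below $T_0$, and moves towards it as longer delays are included.

In summary, long delays drive the well-sampled heat statistics of these 3D martensite models to the bath temperature. Twinning keeps the conversion time finite at the bottleneck pinch-off, even in the thermodynamic limit. The divergence occurs at the thermodynamic transition, and is stronger than VFT.

\begin{thebibliography}{99}
\bibitem{NoteKernel}
Take $e^\dagger Ue=\min_{\vec u}|e-{\rm sym}(\vec u\otimes\vec\delta)|^2$, with $\delta_\mu=e^{ik_\mu}-1$ and the norm set by the moduli. The map $\vec u\mapsto{\rm sym}(\vec u\otimes\vec\delta/|\vec\delta|)$ is uniformly injective. So $U$ is smooth, and $(e^\dagger Ue)^{1/2}$ is Lipschitz, in $\vec\delta/|\vec\delta|=i\vec k/|\vec k|+O(|\vec k|)$. This gives Eq.~(\ref{kernel}). If the order-parameter strains are made infinitely stiff, as in the formal derivation of Ref.~\onlinecite{SMS}, the CT kernel diverges along the cube axes and needs a cutoff. Finite stiffness supplies one. Result (A) holds for any cutoff with $U\ge0$.
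\bibitem{NoteFourier}
Let $b$ be a bounded lattice function, $\vec e$ a lattice vector, and $s\ge1$ an integer. Consider the modes with $\vec k\cdot\vec e$ at distance at least $1/s$ from $2\pi\mathbb Z$. Their weight $N^{-1}\sum|\hat b|^2$ is at most $Cs\sum_{\vec r}|b(\vec r+\vec e)-b(\vec r)|$. Indeed, for these modes the mean of $1-\cos(j\vec k\cdot\vec e)$ over $1\le j\le s$ is at least $c$. Also $\sum|b(\vec r+j\vec e)-b(\vec r)|^2\le Cj\sum|b(\vec r+\vec e)-b(\vec r)|$. Parseval's identity gives the claim. In the continuum, the same argument bounds the weight at $|\vec k|>\kappa$ by $C/\kappa$ times the total variation.
\bibitem{NoteStatic}
We follow the method of Ref.~\onlinecite{RT}, where the exponent $3/4$ is found for unsymmetrized gradients. First we find the soft directions. Suppose $|\Pi e\Pi|^2\le s\ll1$ for a real unit strain $e$. Take $\vec k$ of unit length, with $k_3^2\ge1/3$ after relabelling axes. The components of $e$ along $(k_3,0,-k_1)$ and $(0,k_3,-k_2)$ are then $O(\sqrt s)$.

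For traceless diagonal $e$, these components are $e_{11}k_3^2+e_{33}k_1^2$, $e_{22}k_3^2+e_{33}k_2^2$ and $e_{33}k_1k_2$. The first two force $|e_{33}|\ge c$, and their sum is $e_{33}(1-2k_3^2)$. So $\vec k$ is within $O(\sqrt s)$ of a $[110]$ direction. The soft solid angle is $O(s^\alpha)$ with $\alpha=1$.

For $e$ of zero diagonal, they are $-2e_{13}k_1k_3$, $-2e_{23}k_2k_3$ and $k_3(e_{12}k_3-e_{13}k_2-e_{23}k_1)$. The last forces $\max(|e_{13}|,|e_{23}|)\ge c$. So $k_1$ or $k_2$ is $O(\sqrt s)$, and $\alpha=1/2$.

Modes of $\phi$ with wavenumber above $s$, or outside the soft directions, have weight at most $C\mathcal E/s$. The others have weight at most $CV^2s^{3+\alpha}$, since $|\hat\phi|\le V$. The total weight is $V$. Choosing $s^{3+\alpha}=c/V$ gives $\mathcal E\ge cV^{(2+\alpha)/(3+\alpha)}$, that is, exponents $3/4$ and $5/7$.

For the upper bound, TO and CO have variants $\pm S_1$ with $S_1={\rm sym}(\vec a\otimes\vec n)$ and $|\vec n|=1$. Put $v=\max[0,\,l(1-r_\perp/l^{3/2})-|\vec n\cdot\vec r|]$ and $\phi=S_1\,\vec n\cdot\nabla v$. This double lens has volume of order $l^4$ and area of order $l^3$. The displacement $\vec a\,v$ leaves a residual strain $O(l^{-1/2})$ inside it, and none outside. Hence $\mathcal E\le Cl^3\le CV^{3/4}$.
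\bibitem{NoteLattice}
Extend a finite configuration on $\mathbb Z^3$ to be constant on unit cells. Its total variation is comparable to $G$. Its transform is $\hat S$ times a form factor. The squares of this factor over the reciprocal-lattice translates of $\vec k$ sum to one, with all but $O(k^2)$ at $\vec k$ itself. So its continuum elastic energy differs from the zone average of $\hat S^\dagger U_{el}\hat S$ by $O(G)$. Eq.~(\ref{kernel}) then gives $\mathcal E\asymp\xi_0^2G+Q$ on $\mathbb Z^3$.

To pass to the torus, note that $U$ is Riemann integrable. For any $\epsilon>0$, some trigonometric polynomial is within mean distance $\epsilon$ of $U$, both over the zone and over the $\vec k$ grid for all large $L$. This finite-range replacement changes $Q$ by at most $\epsilon V^2$. For bounded $V$ and large $L$, there is an empty slab normal to each axis that is wider than the range. Cutting along these slabs changes neither $G$ nor the finite-range energy. The torus and $\mathbb Z^3$ energies therefore agree as $L\to\infty$, uniformly over configurations of bounded $V$.
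\end{thebibliography}

\end{document}
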